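# The Exp3 proof suffices for bandit linear optimization on decision trees

Claude

*Autonomous unpublished manuscript*

**Abstract.** Farina, Schmucker and Sandholm gave an algorithm for bandit linear optimization in tree-form decision problems with linear-time iterations and $O(\sqrt T)$ expected regret. We give a short, self-contained proof of their theorem for the same algorithm and step size, with a better constant. Up to a vector that is constant on the strategy polytope, their loss estimator is an ordinary nonnegative importance-weighted estimator. The analysis then reduces to one telescoping identity and the inequality $1-e^{-s}\ge s-s^2/2$.

## 1. The theorem

**Setting.** We follow [1]. A decision process is a finite rooted tree of decision points and observation points. Let $J$ be the set of decision points and $A_j$ the set of actions at $j$. The *sequences* are $\Sigma=\{ja: j\in J,\ a\in A_j\}$. For a node $v$, let $p_v$ be the last sequence on the path to $v$, or $\varnothing$ if there is none. The strategy polytope is

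$$Q=\Big\{x\in\mathbb R_{\ge0}^{\Sigma}:\ \sum_{a\in A_j}x_{ja}=x_{p_j}\text{ for all }j\Big\},\qquad x_\varnothing:=1 .$$

Its $0/1$ points form the set $\Pi$ of pure strategies. Write $x(a|j)=x_{ja}/x_{p_j}$.

For positive $x\in Q$, we *sample* $y\sim x$ as follows. Draw an action from $x(\cdot|j)$ independently at every $j$. Set $y_\sigma=1$ if all actions on the path up to and including $\sigma$ were drawn, and $y_\sigma=0$ otherwise. Then $y\in\Pi$ and $\mathbb E y=x$.

In round $t$ an adversary chooses $\ell^t\in\mathbb R^\Sigma$, which may depend on the earlier rounds. The learner simultaneously plays $y^t\in\Pi$ and sees only the number $r^t=\langle\ell^t,y^t\rangle$, which is assumed to lie in $[0,1]$. The regret against $z\in Q$ is $R^T(z)=\sum_{t\le T}\langle \ell^t,y^t-z\rangle$.

**Notation.** Let $n_\sigma$ be the number of decision points $j$ with $p_j=\sigma$. Call $\sigma$ *terminal* if $n_\sigma=0$. For $f\in\mathbb R^J$ put

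$$f[\sigma]=\sum_{j:\,p_j=\sigma}f_j .$$

Let $N_j=1+\sum_a N[ja]$ be the number of decision points in the subtree of $j$. The weights and the dilated entropy of [1] are

$$w_j=2+2\max_a w[ja],\qquad \varphi(z)=\sum_{ja}w_j\,z_{ja}\log\big(|A_j|\,z(a|j)\big)\quad(z\in Q),$$

where terms with $z_{ja}=0$ vanish. Let $B(z,x)=\varphi(z)-\varphi(x)-\langle\nabla\varphi(x),z-x\rangle$ be the Bregman divergence.

**The algorithm of [1].** Start from $x^1(a|j)=1/|A_j|$. In round $t$, play $y^t\sim x^t$, form an estimate $\tilde\ell^t$, and set

$$x^{t+1}=\arg\min_{z\in Q}\ \eta\langle\tilde\ell^t,z\rangle+B(z,x^t).$$

To form the estimate (we drop the index $t$), pass a number $\alpha$ down the tree, starting with $0$ at the root:

- An observation point $k$ with $s$ signals passes $\frac1s\alpha_k+\frac{s-1}{s}(1-r)y_{p_k}$ to each child.
- A decision point $j$ passes $x(a|j)\,\alpha_j$ along action $a$.

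Then

$$\tilde\ell_{ja}=\begin{cases}\dfrac{y_{ja}}{x_{ja}}\,(N_j-N[ja]) & \text{if $ja$ is not terminal},\\[3mm] \dfrac{\alpha_j}{x_{p_j}}+\dfrac{y_{ja}}{x_{ja}}\,(r+N_j-1)&\text{if $ja$ is terminal}.\end{cases}$$

The pseudocode in [1] misprints the factor $x(a|j)$ as its reciprocal. The factor above is the one derived and analyzed there, in the proofs of Proposition 2 and Theorem 2. As in the appendix of [1], this definition assumes that no signal ends the process. Remark 1 removes that convention.

**Theorem 1.** *Each round of the algorithm can be carried out in $O(|\Sigma|)$ operations. For all $\eta>0$, $T\ge1$ and $z\in Q$,*

$$\mathbb E\,R^T(z)\le\frac{\varphi(z)}{\eta}+\frac{\eta T}{4}\,|\Sigma|\,|J|^2 .$$

*In particular, the step size $\eta=1/(2|\Sigma|^{3/2}\sqrt T)$ of [1] gives*

$$\mathbb E\,R^T(z)\le\big(2\varphi(z)+\tfrac18\big)\,|\Sigma|^{3/2}\sqrt T .$$

The main theorem of [1] (Theorem 3 there) is the last bound with $2\sqrt{3D}$ in place of $\frac18$, where $D\ge1$ is the depth of the tree.

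## 2. Previous work and what is new

Abernethy, Hazan and Rakhlin [2] obtained $O(\sqrt{T\log T})$ expected regret in polynomial time. The theorem of [1] removed the logarithm and made the iterations linear-time. Its proof uses more than twenty auxiliary lemmas and propositions, and I know of no other proof of it.

Later work treats other algorithms or other models.

- Maiti, Fan, Jamieson, Ratliff and Farina [3] obtain near-optimal regret with high probability. They reduce games to paths in a directed acyclic graph, equalize path lengths, and apply a centroid decomposition. Each round solves a Tsallis-regularized convex program, so their result does not give linear-time iterations.
- Lancewicki and Mansour [4] and Ito et al. [5] study Markov decision processes in which the trajectory and its total loss are observed.
- The analyses of dilated mirror descent in [6, 7, 8] require the learner to see the path of play, which is hidden here.

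**What is new.** The estimator $\tilde\ell$ is described in [1] as not being based on importance sampling. We show that it is equivalent to the importance-weighted estimator (2) below. This leads to the following replacements.

| In [1] | Here |
|---|---|
| Autocorrelation matrices, their recursive generalized inverses, and a recursive correction vector | One conditional expectation, (4) |
| The inverse Hessian, primal and dual local norms, and inductive bounds on an intermediate iterate | One scalar minimization, (8) |
| Two tree inductions for the expected dual norm | $\mathbb E[y_\sigma/x_\sigma]=1$ |

**Credit for the ingredients.** Identity (1) is the tree form of potential-based shaping [9]. Nonnegative importance weights whose means telescope along a path appear in [3], and (4) is the tree analogue of identities in [3, 4, 5]. That a dilated entropy agrees on $Q$ with a weighted ordinary entropy is due to Farina, Kroer and Sandholm [10]. The recursive update goes back to Hoda et al. [11]. The final estimate is the usual one for Exp3 and its mirror-descent variants [12, 13]. Everything we use is proved below.

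The appendix is not needed for Theorem 1. It uses the same identities to obtain high-probability regret with linear-time iterations, which [1] posed as an open problem.

## 3. Proof of Theorem 1

For $f\in\mathbb R^J$ define $\partial f\in\mathbb R^\Sigma$ by $(\partial f)_{ja}=f_j-f[ja]$. Then

$$\langle\partial f,z\rangle=f[\varnothing]\qquad\text{for every }z\in Q. \tag{1}$$

Indeed, $\sum_{ja}f_jz_{ja}=\sum_jf_jz_{p_j}=f[\varnothing]+\sum_{\sigma\in\Sigma}f[\sigma]z_\sigma$. So adding $\partial f$ to a loss vector changes neither the update nor the regret.

In Steps 1–3 we fix a round, condition on the past and on $\ell^t$, and drop the index $t$. We assume $x>0$. This holds in round 1, and Step 3 shows that it persists.

### Step 1. The estimator is importance weighting

Define

$$g_\sigma=\frac{y_\sigma}{x_\sigma}\,h_\sigma,\qquad h_\sigma=(\partial N)_\sigma+(n_\sigma-1)(1-r). \tag{2}$$

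Since $(\partial N)_{ja}\ge1$, $n_{ja}\le N[ja]$ and $r\in[0,1]$, we have $0\le h_{ja}\le N_j\le|J|$. Hence

$$g_\sigma\ge0\qquad\text{and}\qquad \mathbb E[x_\sigma g_\sigma^2]\le|J|^2\,\mathbb E[y_\sigma/x_\sigma]=|J|^2. \tag{3}$$

We claim that $\tilde\ell=g+\partial\beta$, where $\beta_j=\alpha_j/x_{p_j}$.

If $ja$ is terminal, then $h_{ja}=r+N_j-1$ and $(\partial\beta)_{ja}=\beta_j$, as required.

Suppose $ja$ is not terminal. Each observation point between $ja$ and the next $n_{ja}$ decision points adds $(s-1)(1-r)y_{ja}$ to the total passed down. These numbers $s-1$ sum to $n_{ja}-1$, so

$$\alpha[ja]=x(a|j)\,\alpha_j+(n_{ja}-1)(1-r)\,y_{ja}.$$

Dividing by $x_{ja}$ gives $(\partial\beta)_{ja}=-(n_{ja}-1)(1-r)\,y_{ja}/x_{ja}$, which proves the claim.

By (1), **the algorithm produces the same iterates with $g$ in place of $\tilde\ell$.**

### Step 2. The estimator is unbiased on differences of strategies

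Let $m_\sigma=\mathbb E[r\mid y_\sigma=1]$. Let $v_j$ be the expected contribution to $r=\sum_\sigma\ell_\sigma y_\sigma$ of the sequences in the subtree of $j$, given $y_{p_j}=1$.

Given $y_{p_j}=1$, the action drawn at $j$ is independent of all coordinates of $y$ outside that subtree. Learning that this action is $a$ changes the expected contribution of the subtree from $v_j$ to $\ell_{ja}+v[ja]$. Therefore

$$m_{ja}-m_{p_j}=\ell_{ja}-(\partial v)_{ja}. \tag{4}$$

Put $\mu_j=m_{p_j}-1$, so that $(\partial\mu)_{ja}=m_{p_j}-1+n_{ja}(1-m_{ja})$. Then

$$\mathbb E g_{ja}=(\partial N)_{ja}+(n_{ja}-1)(1-m_{ja})=(\partial N)_{ja}+(\partial\mu)_{ja}+m_{ja}-m_{p_j}.$$

By (4), $\mathbb Eg=\ell+\partial(N+\mu-v)$. So (1) gives, for every $z\in Q$,

$$\mathbb E\langle g,x-z\rangle=\langle\ell,x-z\rangle=\mathbb E\langle\ell,y-z\rangle. \tag{5}$$

### Step 3. One update

Let $c=\partial w$. The definition of $w$ gives $c_\sigma\ge2$. For $z\in Q$,

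$$B(z,x)=\sum_{ja}w_jz_{ja}\log\frac{z(a|j)}{x(a|j)}=\sum_\sigma c_\sigma\Big(z_\sigma\log\frac{z_\sigma}{x_\sigma}-z_\sigma+x_\sigma\Big). \tag{6}$$

To see this, note that each sum differs from $\varphi(z)$ on $Q$ by an affine function of $z$. For the first sum this is clear. For the second it follows from

$$\sum_{ja}w_jz_{ja}\log z(a|j)=\sum_{ja}w_jz_{ja}\log z_{ja}-\sum_jw_jz_{p_j}\log z_{p_j}=\sum_\sigma c_\sigma z_\sigma\log z_\sigma .$$

Each sum in (6) is also nonnegative and vanishes at $z=x$, a relative interior point of $Q$. So each equals $\varphi$ minus its tangent at $x$, which is $B(z,x)$.

Working from the leaves up, choose each $V_j\in\mathbb R$ so that the numbers

$$x^+(a|j)=x(a|j)\exp\frac{V_j-V[ja]-\eta g_{ja}}{w_j}$$

sum to one over $a\in A_j$. Explicitly, $V_j=-w_j\log\sum_a x(a|j)\,e^{-(V[ja]+\eta g_{ja})/w_j}$. Multiplying these probabilities along paths gives a positive $x^+\in Q$.

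The first form in (6) gives $B(z,x)-B(z,x^+)=\langle\partial V-\eta g,z\rangle$. By (1),

$$\eta\langle g,z\rangle+B(z,x)=V[\varnothing]+B(z,x^+)\qquad\text{for every }z\in Q. \tag{7}$$

So the left side has the unique minimizer $x^+$ and the minimum value $V[\varnothing]$. Thus $x^+$ is the next iterate. Sampling $y$ and computing $g$, $V$ and $x^+$ take $O(|\Sigma|)$ operations, which proves the claim about running time.

Now write the left side of (7) using the second form in (6), and minimize over all $z\in\mathbb R_{\ge 0}^\Sigma$ instead of $Q$. This can only lower the minimum. The coordinates separate, and the minimizer is $z_\sigma=x_\sigma e^{-\eta g_\sigma/c_\sigma}$. Hence

$$V[\varnothing]\ \ge\ \sum_\sigma c_\sigma x_\sigma\big(1-e^{-\eta g_\sigma/c_\sigma}\big)\ \ge\ \eta\langle g,x\rangle-\frac{\eta^2}{4}\sum_\sigma x_\sigma g_\sigma^2 . \tag{8}$$

The last step uses $g\ge0$, $c\ge2$, and $1-e^{-s}\ge s-s^2/2$ for $s\ge0$.

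### Step 4. Summing over rounds

By (7) and (8), in every round

$$\eta\langle g^t,x^t-z\rangle\le B(z,x^t)-B(z,x^{t+1})+\frac{\eta^2}{4}\sum_\sigma x^t_\sigma(g^t_\sigma)^2 .$$

Sum over $t$. The divergences telescope to at most $B(z,x^1)$, which equals $\varphi(z)$ by (6). Taking expectations and using (5) and (3),

$$\eta\,\mathbb E R^T(z)\le\varphi(z)+\frac{\eta^2T}{4}\,|\Sigma|\,|J|^2 .$$

This is the first bound. The second follows from $|J|\le|\Sigma|$. ∎

**Remark 1.** The convention that no signal ends the process was used only to define $\tilde\ell$ and compare it with $g$. When the algorithm is run with (2), the theorem holds on every tree, with no added dummy nodes.

**Remark 2.** The weights entered only through $\partial w\ge2$. The weights of [1] grow exponentially with the depth. The choice $w=2N$ works equally well and gives $\varphi\le2|J||\Sigma|$.

## Appendix. High probability in linear time

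Let $L\le|\Sigma|$ be the number of terminal sequences.

**Theorem 2.** *Suppose $\langle\ell^t,z\rangle\in[0,1]$ for all $t$ and all $z\in\Pi$. Given $T$ and $\delta\in(0,1)$, there is an algorithm using $O(|\Sigma|)$ operations per round such that, with probability at least $1-\delta$,*

$$\max_{z\in Q}R^T(z)\le9\sqrt{LT\log(2|\Pi|/\delta)} .$$

This rate was known without an efficient implementation [14], and in polynomial time up to logarithmic factors [3]. To my knowledge, the linear running time is new.

The algorithm is exponential weights with a variance bonus [14, 15]. It uses a balanced exploration strategy (compare [7]) and is computed by dynamic programming as in [16]. An affine upper bound on the variance is also used in [17], for $m$-sets.

**A kernel.** For positive $x\in Q$ define

$$K(y,z)=\sum_{\sigma\in\Sigma\cup\{\varnothing\}}(1-n_\sigma)\frac{y_\sigma z_\sigma}{x_\sigma},\qquad b(z)=\sum_{\sigma\text{ terminal}}\frac{z_\sigma}{x_\sigma}.$$

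Identity (4) holds for every $\ell\in\mathbb R^\Sigma$, and $v[\varnothing]=m_\varnothing$. So for $y\sim x$ and $z\in Q$, (1) and (4) give

$$\mathbb E[\langle\ell,y\rangle K(y,z)]=m_\varnothing+\sum_{ja}z_{ja}(m_{ja}-m_{p_j})=\langle\ell,z\rangle. \tag{9}$$

By (1), constants are linear functions on $Q$. We may therefore apply (9) to the functions $1$ and $K(\cdot,z')$. This gives $\mathbb EK(y,z)=1$ and $\mathbb E[K(y,z)K(y,z')]=K(z,z')$. For $z,z'\in\Pi$ it follows, using Cauchy–Schwarz, that

$$\mathbb EK(y,z)^2=K(z,z)\le b(z),\qquad|K(z,z')|\le\sqrt{b(z)b(z')}. \tag{10}$$

**Exploration.** Let $L_j$ count the terminal sequences in the subtree of $j$. Define $u\in Q$ by $u(a|j)=\max(1,L[ja])/L_j$. For $f_j=L_j/u_{p_j}$, the entry $(\partial f)_\sigma$ equals $1/u_\sigma$ if $\sigma$ is terminal and $0$ otherwise. By (1),

$$\sum_{\sigma\text{ terminal}}z_\sigma/u_\sigma=L\qquad\text{for every }z\in Q. \tag{11}$$

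**Algorithm.** Put $\Lambda=\log(2|\Pi|/\delta)$, $\eta=\sqrt{\Lambda/(4LT)}$ and $\gamma=2\eta L$. If $\gamma>1/2$, the claimed bound exceeds $T$ and is trivial. So assume $\gamma\le1/2$, which implies $\eta\le1/4$.

In round $t$, let $q^t$ be the mean of the distribution on $\Pi$ given by

$$P_t(z)=\frac1{W_t}\exp\Big(-\eta\sum_{s<t}F_s(z)\Big),$$

where $W_t$ is the normalizing constant. Play $y^t\sim x^t=(1-\gamma)q^t+\gamma u$. With $K$ and $b$ taken at $x^t$, set

$$F_t(z)=r^tK(y^t,z)-\eta\,b(z).$$

Each $F_s$ is affine. Let $G$ be the linear part of $\sum_{s<t}F_s$. Then $q^t(a|j)=Z_{ja}/Z_j$, where $Z_{ja}=e^{-\eta G_{ja}}\prod_{i:\,p_i=ja}Z_i$ and $Z_j=\sum_aZ_{ja}$. So a round takes $O(|\Sigma|)$ operations.

**Proof of the bound.** Condition on the past and on $\ell^t$, and fix $z\in\Pi$. Since $x\ge\gamma u$, (10) and (11) give $\eta b(z)\le\frac12$ and $\eta|K(y,z)|\le\frac12$. Also $\mathbb E(1-K(y,z))^2=K(z,z)-1\le b(z)$.

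Apply $e^s\le1+s+s^2$, valid for $s\le1$, to $s=\eta rK(y,z)$ and to $s=\eta r(1-K(y,z))$. With (9) and (10), this gives

$$\mathbb E\,e^{\eta(F(z)-\langle\ell,z\rangle)}\le1,\qquad\mathbb E\,e^{\eta(r-F(z))}\le e^{\eta\langle\ell,x-z\rangle+2\eta^2b(z)}. \tag{12}$$

The last exponent has absolute value at most $2\eta$. Apply $e^s\le1+s+s^2$ to it and average over $z\sim P_t$. Since $\langle\ell,x-q\rangle\le\gamma$ and $b(q)\le2L$,

$$\mathbb E\big[e^{\eta r}\,W_{t+1}/W_t\big]\le1+\eta\gamma+4\eta^2L+4\eta^2\le e^{10\eta^2L}. \tag{13}$$

Iterate (13) over the rounds, and use $W_1=|\Pi|$ and $W_{T+1}\ge e^{-\eta\sum_tF_t(z)}$. By Markov's inequality, with probability at least $1-\delta/2$,

$$\eta\sum_t\big(r^t-F_t(z)\big)\le\Lambda+10\eta^2LT\qquad\text{for all }z\in\Pi .$$

Likewise, iterate the first bound in (12), apply Markov's inequality, and take a union bound. With probability at least $1-\delta/2$,

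$$\eta\sum_t\big(F_t(z)-\langle\ell^t,z\rangle\big)\le\Lambda\qquad\text{for all }z\in\Pi .$$

Adding the two gives $R^T(z)\le2\Lambda/\eta+10\eta LT=9\sqrt{LT\Lambda}$ on $\Pi$, and hence on its convex hull $Q$. ∎

## References

1. G. Farina, R. Schmucker, T. Sandholm. Bandit linear optimization for sequential decision making and extensive-form games. AAAI 2021. arXiv:2103.04546.
2. J. Abernethy, E. Hazan, A. Rakhlin. Competing in the dark: An efficient algorithm for bandit linear optimization. COLT 2008.
3. A. Maiti, Z. Fan, K. Jamieson, L. J. Ratliff, G. Farina. Efficient near-optimal algorithm for online shortest paths in directed acyclic graphs with bandit feedback against adaptive adversaries. arXiv:2504.00461, 2025.
4. T. Lancewicki, Y. Mansour. Near-optimal regret using policy optimization in online MDPs with aggregate bandit feedback. arXiv:2502.04004, 2025.
5. S. Ito, K. Jamieson, H. Luo, A. Maiti, T. Tsuchiya. Adapting to stochastic and adversarial losses in episodic MDPs with aggregate bandit feedback. NeurIPS 2025. arXiv:2510.17103.
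6. T. Kozuno, P. Ménard, R. Munos, M. Valko. Model-free learning for two-player zero-sum partially observable Markov games with perfect recall. NeurIPS 2021.
7. Y. Bai, C. Jin, S. Mei, T. Yu. Near-optimal learning of extensive-form games with imperfect information. ICML 2022.
8. S. Pasteris, R. Savani, T. Turocy. Tracking the best strategy in an extensive-form game. arXiv:2608.09501, 2026.
9. A. Ng, D. Harada, S. Russell. Policy invariance under reward transformations: Theory and application to reward shaping. ICML 1999.
10. G. Farina, C. Kroer, T. Sandholm. Better regularization for sequential decision spaces: Fast convergence rates for Nash, correlated, and team equilibria. arXiv:2105.12954, 2021.
11. S. Hoda, A. Gilpin, J. Peña, T. Sandholm. Smoothing techniques for computing Nash equilibria of sequential games. Mathematics of Operations Research 35, 2010.
12. P. Auer, N. Cesa-Bianchi, Y. Freund, R. Schapire. The nonstochastic multiarmed bandit problem. SIAM Journal on Computing 32, 2002.
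13. J.-Y. Audibert, S. Bubeck, G. Lugosi. Regret in online combinatorial optimization. Mathematics of Operations Research 39, 2014.
14. J. Zimmert, T. Lattimore. Return of the bias: Almost minimax optimal high probability bounds for adversarial linear bandits. COLT 2022.
15. P. Bartlett, V. Dani, T. Hayes, S. Kakade, A. Rakhlin, A. Tewari. High-probability regret bounds for bandit online linear optimization. COLT 2008.
16. G. Farina, C.-W. Lee, H. Luo, C. Kroer. Kernelized multiplicative weights for 0/1-polyhedral games. arXiv:2202.00237, 2022.
17. F. Bacchiocchi, T. Cesari, R. Colomboni. An efficient minimax-optimal algorithm for adversarial $m$-set bandits. arXiv:2608.12231, 2026.
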